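\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\kp}{k_{+}}
\newcommand{\km}{k_{-}}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}

\title{\textbf{Quasi-Cross Lattice Tilings \\ via Counting in a Single Coset}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A lattice tiling of $\R^n$ by $(\kp,\km,n)$-quasi-crosses is a perfect
code for one limited-magnitude error. Schwartz proved that the
$(2,1,n)$-quasi-cross has such a tiling exactly when $3n+1$ is a power
of $4$. More generally, he showed that a $(2^w,2^w-1,n)$-quasi-cross can
lattice-tile only if its volume is a power of $2^{w+1}$.

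We give a short proof of this theorem, based on one double count in a
coset of the Sylow $2$-subgroup. It applies directly to every finite
Abelian group, and needs no reduction to cyclic groups, no descent, and
no earlier result on group splitting. We also verify the matching
construction without induction, and obtain Schwartz's infinite families
for every rational balance ratio without Dirichlet's theorem.
\end{abstract}

\section{Introduction}

A multi-level flash cell represents a symbol by an amount of charge, and
its typical errors move the symbol by only a few levels.
Over-programming and disturbs push the level up, leakage pulls it down,
and the two effects need not be equally strong. Codes against small
upward errors were studied in \cite{CasSchBohBru10}. Schwartz
\cite{Sch11} allowed a symbol to rise by at most $\kp$ or fall by at most
$\km$. The error sphere of a single error is then a
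\emph{$(\kp,\km,n)$-quasi-cross}, and a perfect linear code is a lattice
tiling by this shape. As with the older crosses and semi-crosses
\cite{Ste67,HicSte86,SteSza94}, such tilings correspond to splittings of
finite Abelian groups.

In \cite{Sch11}, infinitely many tilings are constructed for each
rational ratio $\km/\kp$, and the paper culminates in a classification:
the $(2,1,n)$-quasi-cross lattice-tiles $\R^n$ if and only if
$n=(4^\ell-1)/3$ for some $\ell\geq 1$. The hard direction is the case
$w=1$ of the following result, which we call the main theorem:
\begin{quote}
\emph{If the $(2^w,2^w-1,n)$-quasi-cross lattice-tiles $\R^n$, then its
volume is a power of $2^{w+1}$.}
\end{quote}

The proof in \cite{Sch11} has several stages. First, a theorem from
\cite{SteSza94} is adapted to replace the split group by a cyclic one.
Next, this cyclic group is shown to have even order. Its elements are
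then counted according to the power of $2$ dividing them, which shows
that the subgroup of index $2^{w+1}$ is split as well. The argument is
repeated until the trivial group is reached.

Two other routes are available. For $w=1$ one may use the earlier work
of Hickerson \cite{Hic83}, who decomposed every splitting into a
non-singular and a purely singular part, and showed that three
multipliers can split only the groups $\Z_{4^\ell}$ purely singularly.
The non-singular part is then excluded by \cite[Theorem~15]{Sch11}. For
$w\geq 2$ one may use a stronger theorem of Zhao and Yuan
\cite{ZhaYua20}: when $k\geq 3$, the multipliers of the
$(k,k-1,n)$-quasi-cross split no non-trivial cyclic group other than
$\Z_{2k}$. Their deduction is brief, but it rests on a quotient theorem
from \cite{Hic83} and on a long case analysis in \cite{YuaZha19}, and it
still requires the reduction to cyclic groups.

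Our proof treats all $w$ together and uses none of these results. The
multipliers of the $(k,k-1,n)$-quasi-cross come in pairs $\pm m$, except
for $k$ itself. We count the representations of the elements of one
coset, using the splitter set together with its negative. Each pair then
contributes twice the same number, so the contribution of $k$ is
divisible by a higher power of $2$ than a well-chosen coset allows. This
shows that the split group is a $2$-group, and a congruence on its order
finishes the proof.

Two of the ingredients have precedents. Counting splitter elements class
by class is the technique of \cite{Hic83}. The special role of $k$ under
negation is used in \cite[Theorem~15]{Sch11} and in \cite{ZhaYua20}. What
we add is their combination with the choice of a coset of least
$2$-divisibility, which we have not seen elsewhere.

Section~\ref{sec:prelim} fixes notation and recalls the passage from
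tilings to splittings. Section~\ref{sec:const} treats the constructions.
Section~\ref{sec:group} proves the main theorem, independently of
Section~\ref{sec:const}, and deduces the classification.
Section~\ref{sec:conc} closes with the scope of the method.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Quasi-Crosses and Lattice Tilings}

For integers $0<\km<\kp$, write
\[M=[-\km,\kp]^*=\{-\km,\dots,-1,1,\dots,\kp\}.\]
The number $\km/\kp$ is the \emph{balance ratio}. With $e_1,\dots,e_n$
the standard basis of $\Z^n$, $n\geq 1$, the
\emph{$(\kp,\km,n)$-quasi-cross} is
\[\cE=\{0\}\cup\{me_i \mid m\in M,\ 1\leq i\leq n\}.\]
Its \emph{volume} is $\abs{\cE}=n(\kp+\km)+1$.

As in \cite{Sch11}, lattices are subgroups of $\Z^n$. A lattice $\Lambda$
is a \emph{lattice tiling} if the sets $v+\cE$, $v\in\Lambda$, partition
$\Z^n$. Replacing each point by a unit cube turns this into a tiling of
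$\R^n$.

\subsection{Tilings as Group Splittings}

Let $G$ be a finite Abelian group, written additively. We say that $M$
\emph{splits} $G$ with \emph{splitter set} $S\subseteq G$ if
$(m,s)\mapsto ms$ is a bijection from $M\times S$ onto
$G\setminus\{0\}$. In that case $S$ generates $G$, and
\begin{equation}
\label{eq:order}
\abs{G}=\abs{M}\abs{S}+1.
\end{equation}
The following correspondence is standard \cite{Ste67,HicSte86,Sch11}.

\begin{lemma}
\label{lem:equiv}
The $(\kp,\km,n)$-quasi-cross lattice-tiles $\R^n$ if and only if $M$
splits an Abelian group of order $n(\kp+\km)+1$.
\end{lemma}
\begin{IEEEproof}
A lattice $\Lambda$ is a tiling exactly when $\cE$ contains one element
of each coset of $\Lambda$. If it does, the classes of $e_1,\dots,e_n$
form a splitter set of $\Z^n/\Lambda$. Conversely, if
$\{s_1,\dots,s_n\}$ is a splitter set of $G$, the homomorphism
$(x_1,\dots,x_n)\mapsto\sum_i x_is_i$ maps $\cE$ bijectively onto $G$, so
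its kernel is a lattice tiling.
\end{IEEEproof}

\section{Constructions of Quasi-Cross Tilings}
\label{sec:const}

Both constructions in this section are due to Schwartz \cite{Sch11}. Only
the verifications are shortened.

\subsection{Tilings with a Prescribed Balance Ratio}

The first construction is the parity-check matrix of a Hamming code.

\begin{construction}
\label{con:hamming}
Let $p=\kp+\km+1$ be prime and let $\ell\geq 1$. Take $G=\Z_p^\ell$, and
let $S$ consist of one non-zero vector from each line through the
origin.
\end{construction}

Since $M$ represents each non-zero residue modulo $p$ once, it splits $G$
with splitter set $S$. To reach a given balance ratio, \cite{Sch11}
appeals to Dirichlet's theorem. A single prime suffices, however, and
the classical cyclotomic argument (see \cite[Ch.~2]{Was97}) supplies it.

\begin{theorem}[{\cite[Theorem 6]{Sch11}}]
For every rational $0<\beta<1$ there are lattice tilings by quasi-crosses
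of balance ratio $\beta$ in infinitely many dimensions.
\end{theorem}
\begin{IEEEproof}
Write $\beta=a/b$ with $a,b$ positive integers, and put $d=a+b\geq 3$.
Let $\Phi_d\in\Z[X]$ be the $d$-th cyclotomic polynomial. Its roots lie
on the unit circle, so $\abs{\Phi_d(d)}>1$, and we may pick a prime $p$
dividing $\Phi_d(d)$. Then $p$ divides $d^d-1$, so $p\nmid d$, and the
order $h$ of $d$ modulo $p$ divides $d$. If $h<d$, then $\Phi_d$ divides
\[\frac{X^d-1}{X^h-1}=1+X^h+\dots+X^{d-h}\]
in $\Z[X]$, and setting $X=d$ gives $p\mid d/h$, which is false. Hence
$h=d$, and so $p-1=cd$ for some integer $c\geq 1$.

Construction~\ref{con:hamming} with $\km=ca$ and $\kp=cb$ now gives a
tiling in dimension $(p^\ell-1)/(p-1)$ for every $\ell\geq 1$.
\end{IEEEproof}

\subsection{Tilings by $(2,1,n)$-Quasi-Crosses}

Let $\nu(g)$ denote the exponent of $2$ in a positive integer $g$. We
identify the non-zero elements of $\Z_{4^\ell}$ with
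$1,\dots,4^\ell-1$. The next construction is a closed form of
\cite[Construction~3]{Sch11}.\footnote{In the recursion printed there,
the condition $s\equiv 1\pmod 4$ should read ``$s$ is odd'', as the
accompanying proof requires.}

\begin{construction}
\label{con:21}
For $\ell\geq 1$, take $G=\Z_{4^\ell}$ and
\[S=\{s \mid 0<s<4^\ell/2,\ \nu(s)\text{ is even}\}.\]
\end{construction}

\begin{theorem}
\label{th:21}
The set $\{-1,1,2\}$ splits $\Z_{4^\ell}$ with the splitter set $S$ of
Construction~\ref{con:21}.
\end{theorem}
\begin{IEEEproof}
The reflection $g\mapsto 4^\ell-g$ preserves $\nu$, and its fixed point
$4^\ell/2$ has odd $\nu$. Thus $S$ and $-S$ partition the elements with
even $\nu$. Doubling maps $S$ bijectively onto the elements with odd
$\nu$.
\end{IEEEproof}

\section{Restrictions on the Split Group}
\label{sec:group}

In this section $k\geq 2$, and $M=[-(k-1),k]^*$ is the multiplier set of
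the $(k,k-1,n)$-quasi-cross.

\subsection{Counting in a Coset}

\begin{lemma}
\label{lem:key}
Suppose $M$ splits $G$. Let $P$ be a subgroup of $G$ whose order is a
power of $2$ (possibly $1$) and whose index is co-prime to $k$. Then
$P=G$.
\end{lemma}
\begin{IEEEproof}
Let $S$ be a splitter set. Then $-S$ is one too, and it is disjoint from
$S$ because $\pm1\in M$. So, with $T=S\cup(-S)$, every non-zero element
of $G$ equals $mt$ for exactly two pairs $(m,t)\in M\times T$. For
$y\in G/P$, let $f(y)$ be the number of elements of $T$ in the coset $y$.
Clearly $f(-y)=f(y)\leq\abs{P}$.

Suppose $P\neq G$. Since $S$ generates $G$, we have $f(y)>0$ for some
$y\neq 0$. Let $d$ be the largest power of $2$ that divides $f(y)$ for
all $y\neq 0$, and choose $x\neq 0$ with $2d\nmid f(x)$. As
$d\leq f(x)\leq\abs{P}$, the number $d$ also divides $\abs{P}$.

Multiplication by $k$ is an automorphism of $G/P$, so $kx\neq 0$. There
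are therefore $2\abs{P}$ pairs $(m,t)$ with $mt$ in the coset $kx$. Of
these, $\sum_{y:\,my=kx}f(y)$ have multiplier $m$. This sum is $f(x)$ for
$m=k$, and it is the same for $m$ and $-m$. Hence
\begin{equation}
\label{eq:count}
2\abs{P}=f(x)+2\sum_{m=1}^{k-1}\ \sum_{y:\,my=kx}f(y).
\end{equation}
Every $y$ occurring here is non-zero, so $d$ divides the double sum.
Thus $2d$ divides $f(x)$, a contradiction.
\end{IEEEproof}

\begin{example}
A lattice tiling by $(2,1,3)$-quasi-crosses would split $\Z_{10}$. Take
$P=\{0,5\}$, so that $G/P=\Z_5$. The count \eqref{eq:count} is valid for
every $x\neq 0$, and here it reads $4=f(x)+2f(2x)$. Since $f(4)=f(1)$, we
get $f(1)+2f(2)=f(2)+2f(1)=4$. This forces $f(1)=4/3$, so no such tiling
exists.
\end{example}

The trivial subgroup already recovers one of the restrictions in
\cite{Sch11}.

\begin{corollary}[{\cite[Theorem 15]{Sch11}}]
If $M$ splits $G$ and $\abs{G}>1$, then $\gcd(k,\abs{G})>1$.
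\end{corollary}
\begin{IEEEproof}
Otherwise Lemma~\ref{lem:key} applies with $P=\{0\}$.
\end{IEEEproof}

\subsection{The Possible Dimensions}

The Sylow $2$-subgroup gives the main theorem. For cyclic groups it is
\cite[Theorem~17]{Sch11}, and it is extended there to all Abelian groups
by \cite[Theorem~14]{Sch11}.

\begin{theorem}
\label{th:main}
Let $k=2^w$ with $w\geq 1$. If $M$ splits a finite Abelian group $G$,
then $\abs{G}$ is a power of $2^{w+1}$. Consequently, a
$(2^w,2^w-1,n)$-quasi-cross can lattice-tile $\R^n$ only if its volume is
a power of $2^{w+1}$.
\end{theorem}
\begin{IEEEproof}
The Sylow $2$-subgroup of $G$ has odd index, so by Lemma~\ref{lem:key} it
is all of $G$. Say $\abs{G}=2^a$. By \eqref{eq:order},
$2^a\equiv 1\pmod{2^{w+1}-1}$. The order of $2$ modulo $2^{w+1}-1$ is
$w+1$, and so $w+1$ divides $a$. The second claim follows from
Lemma~\ref{lem:equiv}.
\end{IEEEproof}

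\begin{corollary}[{\cite[Theorem 7 and Corollary 18]{Sch11}}]
The $(2,1,n)$-quasi-cross lattice-tiles $\R^n$ if and only if
$n=(4^\ell-1)/3$ for some $\ell\geq 1$.
\end{corollary}
\begin{IEEEproof}
Necessity is Theorem~\ref{th:main} with $w=1$. Sufficiency follows from
Theorem~\ref{th:21} and Lemma~\ref{lem:equiv}.
\end{IEEEproof}

The group in Construction~\ref{con:21} is forced as well, in agreement
with \cite{Hic83}. Indeed, the subgroup $2G$ contains the $n+1$ elements
of $\{0\}\cup 2S$, so its index is at most $(3n+1)/(n+1)<3$. An Abelian
$2$-group with this property is cyclic.

\section{Conclusion}
\label{sec:conc}

The restriction on lattice tilings by $(2^w,2^w-1,n)$-quasi-crosses, and
with it the classification for the $(2,1,n)$-quasi-cross, comes down to
the single identity \eqref{eq:count}.

The argument never uses the fact that the multipliers are consecutive.
Let $A$ be any finite non-empty set of positive integers, let
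$k\notin A$ be a positive integer, and take $M=A\cup(-A)\cup\{k\}$. Then
$S$ and $-S$ are still disjoint, since $s=-s'$ would give $ms=(-m)s'$ for
$m\in A$. The proof of Lemma~\ref{lem:key} goes through with the outer
sum in \eqref{eq:count} taken over $A$. In particular, when $k$ is a
power of $2$, such a multiplier set can split only $2$-groups.

We have not reproved the sharper result of \cite{ZhaYua20}, by which only
$n=1$ occurs for the $(k,k-1,n)$-quasi-cross with $k\geq 3$. It would be
interesting to find an equally short proof of that theorem.

\end{document}
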